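\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\sfd}{\mathsf{d}}

\title{Bicriteria Navigable Graphs from Two Greedy Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Zhang on bicriteria approximation of sparse navigable graphs. For an $n$-point metric of aspect ratio $\Delta$ and a constant $\alpha\ge1$, their theorem provides, in $\widetilde O(n^2\log\Delta)$ time, an $\alpha$-navigable graph with two size bounds. It has at most $5$ times as many edges as any $(2\alpha+8+4/\alpha)$-navigable graph, and at most $O(\log n)$ times as many as any $(\alpha+5+2/\alpha)$-navigable graph.

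We show that the first bound needs no hierarchy of covers. One farthest-first traversal yields, in $O(n^2)$ time, an $\alpha$-navigable graph in which no vertex has larger out-degree than it has in any $(2\alpha+3)$-navigable graph. The degree bound is a single chain of inequalities. For the second bound we keep the greedy ball covers of Chen and Zhang. We use an edge rule that is navigable by definition, and we apply the textbook analysis of greedy Set Cover to a subsequence of its steps. The algorithm is deterministic and the proof is self-contained.
\end{abstract}

\section{Introduction.}

Many systems for nearest neighbor search, among them HNSW~\cite{MY20} and DiskANN~\cite{SDK19}, store a directed graph on the data and answer a query by walking toward it. The following property ensures that such a walk makes progress.

\begin{definition}[\cite{SDK19,IX23}]
Let $(P,\sfd)$ be a finite metric space and $\alpha\ge1$. A directed graph on $P$ is \emph{$\alpha$-navigable} if, whenever $s,t\in P$ are distinct, $s$ has an out-neighbor $p$ with $\sfd(p,t)<\sfd(s,t)/\alpha$.
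\end{definition}

A larger $\alpha$ gives more accurate answers~\cite{IX23} but calls for more edges, and edges cost both memory and query time. Khanna, Padaki, and Waingarten~\cite{KPW26} and Conway et al.~\cite{CDF26a} showed that the best polynomial-time approximation ratio for the number of edges is $\Theta(\log n)$ unless $\mathrm P=\mathrm{NP}$, where $n=|P|$. The former paper also proposed measuring the output against graphs that meet a stricter requirement.

\begin{definition}[\cite{KPW26}]
For $\beta\ge\alpha$, an \emph{$(\alpha,\beta)$-bicriteria $c$-approximation} is an $\alpha$-navigable graph with at most $c$ times as many edges as every $\beta$-navigable graph on the same metric.
\end{definition}

Let $\Delta$ be the ratio of the largest distance in $P$ to the smallest nonzero one. The main theorem of Chen and Zhang~\cite[Theorem~1.4]{CZ26a} states that, for constant $\alpha\ge1$, one can build in $\widetilde O(n^2\log\Delta)$ time a single graph that is both
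\begin{itemize}
\item[(A)] an $(\alpha,\,2\alpha+8+4/\alpha)$-bicriteria $5$-approximation, and
\item[(B)] an $(\alpha,\,\alpha+5+2/\alpha)$-bicriteria $O(\ln n)$-approximation.
\end{itemize}
Their proof builds two hierarchies of ball covers and joins each source to the centers in one annulus per level. For (A), it maps centers injectively to optimal edges within each level, and then bounds the number of levels that use one edge. For (B), it adds a local Set Cover instance for each source and level, analyzed by weighting the points.

Two other recent papers address the logarithmic guarantee. Conway et al.~\cite{CDF26b} obtain it with $\beta=(1+\varepsilon)\alpha$ using matrix multiplication. Chen and Zhang~\cite{CZ26b} obtain it with $\beta=\alpha$ in $\widetilde O(n^2)$ time with high probability, using random pivots, Thorup--Zwick center selection, and a sampled greedy algorithm. The latter result is stronger than (B) if randomization is allowed, but it takes more machinery. Neither result implies (A).

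\begin{question}\label{q:main}
Is there a short, direct proof of both (A) and (B)?
\end{question}

\subsection{Our Results.}

We answer Question~\ref{q:main} by proving a somewhat stronger statement. Write $\deg_G(s)$ for the out-degree of $s$ in $G$.

\begin{theorem}\label{thm:main}
Given an $n$-point metric $(P,\sfd)$ and $\alpha\ge1$, a deterministic algorithm builds in $O(n^2(1+\alpha\log\Delta))$ time an $\alpha$-navigable graph $G$ such that, for every $s\in P$,
\begin{itemize}
\item[(a)] $\deg_G(s)\le\deg_H(s)$ for every $(2\alpha+3)$-navigable graph $H$;
\item[(b)] $\deg_G(s)\le6(1+\ln n)\deg_H(s)$ for every $(\max\{\alpha,3\}+4)$-navigable graph $H$.
\end{itemize}
In particular, $G$ satisfies \textup{(A)} and \textup{(B)}. An $\alpha$-navigable graph satisfying \textup{(a)} alone can be built in $O(n^2)$ time.
\end{theorem}

Table~\ref{tab:results} compares the bounds. The separate hardness result of~\cite[Theorem~1.5]{CZ26a}, which we neither use nor reprove, shows that $2\alpha+3$ in (a) cannot be replaced by a constant below $2\alpha$ unless $\mathrm P=\mathrm{NP}$.

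\begin{table}[ht]
\centering\small
\caption{Near-quadratic $(\alpha,\beta)$-bicriteria algorithms, for constant $\alpha$.}
\label{tab:results}
\vspace{3pt}
\begin{tabular}{llll}
\toprule
$\beta$ & Approx. & Time & Reference\\
\midrule
$2\alpha+8+4/\alpha$ & $5$ & $\widetilde O(n^2\log\Delta)$ & \cite{CZ26a}\\
$\alpha+5+2/\alpha$ & $8(1+\ln n)$ & $\widetilde O(n^2\log\Delta)$ & \cite{CZ26a}\\
$\alpha$ & $O(\log n)$ & $O(n^2\log^2n)$, randomized & \cite{CZ26b}\\
$2\alpha+3$ & $1$ & $O(n^2)$ & Theorem~\ref{thm:main}(a)\\
$\max\{\alpha,3\}+4$ & $6(1+\ln n)$ & $O(n^2(1+\log\Delta))$ & Theorem~\ref{thm:main}(b)\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview.}

\paragraph{One ordering in place of a hierarchy.}
If the out-neighbors of $s$ are far apart relative to their distances from $s$, then a competing graph needs a separate edge for each of them. This packing principle is familiar from priority $k$-center~\cite{Ple87}. The warm-up in~\cite{CZ26a} applies it with a different greedy order for each source, at cubic cost, and the hierarchy is introduced there to save time.

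Our observation is that the farthest-first order of Gonzalez~\cite{Gon85} serves all sources at once. Let $\lambda(p)$ be the distance from $p$ to its predecessors, and join $s$ to $p$ when $\sfd(s,p)<(\alpha+1)\lambda(p)$. Then \emph{any} two out-neighbors of $s$ are well separated, whatever their distances from $s$. There are no levels to count, so the factor $5$ and the dependence on $\Delta$ both disappear.

The closest earlier construction is that of Har-Peled, Raichel, and Robson~\cite{HRR25}, who use the same order and give each point incoming edges from nearby \emph{earlier} points. We admit later points as well, since every point must serve as a source. The rule is also a scale-free relative of the net-based graphs of Lu and Tao~\cite{LT25}. Those papers bound the graph size in terms of the dimension, whereas we compare it with the optimum in an arbitrary metric.

\paragraph{A subsequence of a greedy run is a greedy run.}
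For (b) we retain the plan of~\cite{CZ26a}: share one greedy ball cover per level among all sources, and show that each competing edge matters at $O(1)$ levels. We shorten it in two places. First, $s$ is joined directly to the center of each target's cluster, at a radius just below $\sfd(s,t)/\alpha$. Navigability is then immediate, with no annuli and no ball coverage lemma. Second, any subfamily of the greedy clusters is itself a greedy cover of its own union, so the classical analysis~\cite{Joh74,Lov75} applies to it unchanged. This replaces the weighting argument of~\cite[Section~2.5]{CZ26a}.

\section{Bicriteria Approximation from Two Greedy Rules.}

\subsection{Algorithm Description.}

We assume that $n\ge2$ and that distance queries and arithmetic take constant time. For $p\in P$, let $B(p,r)=\{v\in P:\sfd(p,v)\le r\}$.

\paragraph{The farthest-first construction.}
Algorithm~\ref{alg:far} orders the points once and then tests each pair.

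\begin{algorithm}[ht]
\caption{FarthestFirstGraph$(P,\sfd,\alpha)$, for $\alpha\ge1$}\label{alg:far}
Pick any $p_1\in P$ and set $\lambda(p_1)\gets\infty$\;
\For{$j=2,\dots,n$}{
  Let $p_j\in P$ maximize the distance to the set $\{p_1,\dots,p_{j-1}\}$, and let $\lambda(p_j)$ be that distance\;
}
\Return{\textup{the graph $G_1$ of all edges $(s,p)$ with $0<\sfd(s,p)<(\alpha+1)\lambda(p)$}}\;
\end{algorithm}

\paragraph{The greedy-cluster construction.}
The \emph{greedy clusters of radius $r$} are obtained as follows. Start with $U=P$. While $U$ is nonempty, choose $p\in P$ maximizing $|B(p,r)\cap U|$, call $B(p,r)\cap U$ a \emph{cluster with center $p$}, and remove it from $U$. The clusters are nonempty and partition $P$.

We will run Algorithm~\ref{alg:cluster} only with a parameter $\alpha\ge3$. Let $d_{\min}$ be the smallest nonzero distance, and put
\[
q=1+\frac2\alpha,\qquad L=\lceil\log_q\Delta\rceil,\qquad
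r_i=\frac{q^i d_{\min}}{\alpha+2}\quad(0\le i\le L).
\]
Every nonzero distance lies in one of the intervals $(\alpha r_i,(\alpha+2)r_i]=(q^{i-1}d_{\min},\,q^id_{\min}]$.

\begin{algorithm}[ht]
\caption{GreedyClusterGraph$(P,\sfd,\alpha)$, for $\alpha\ge3$}\label{alg:cluster}
\For{$i=0,\dots,L$}{
  Compute the greedy clusters of radius $r_i$\;
  \ForEach{\textup{ordered pair $(s,t)$ with $\alpha r_i<\sfd(s,t)\le(\alpha+2)r_i$}}{
    Add the edge from $s$ to the center of the cluster containing $t$\;
  }
}
\Return{\textup{the resulting graph $G_2$}}\;
\end{algorithm}

When such an edge is added, we say that $s$ \emph{uses} the cluster of $t$ at level $i$.

\subsection{Running Time.}\label{sec:time}

Algorithm~\ref{alg:far} stores each point's distance to the points chosen so far. Each step takes $O(n)$ time, so the total, including the pair tests, is $O(n^2)$.

To compute the greedy clusters, maintain the $n$ counters $|B(p,r)\cap U|$. Initializing them takes $O(n^2)$ time. Selecting a cluster takes $O(n)$ time, and so does updating the counters when one point leaves $U$. Each of these happens at most $n$ times. Hence Algorithm~\ref{alg:cluster} spends $O(n^2)$ time per level and $O(n^2(1+\alpha\log\Delta))$ time in all.

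\subsection{Proof of Correctness.}

\begin{lemma}\label{lem:nav}
The graphs $G_1$ and $G_2$ are $\alpha$-navigable.
\end{lemma}

\begin{proof}
Fix $s\ne t$ and put $\rho=\sfd(s,t)/\alpha$. We need an edge $(s,p)$ with $\sfd(p,t)<\rho$. Any point $p$ satisfying this inequality differs from $s$, since $\alpha\ge1$.

For $G_1$, let $p$ be the first point in the order with $\sfd(p,t)<\rho$; it exists because $t$ qualifies. All points before $p$ are at distance at least $\rho$ from $t$, so the farthest-first rule gives $\lambda(p)\ge\rho$ (trivially so if $p=p_1$). Thus
\[
\sfd(s,p)\le\sfd(s,t)+\sfd(t,p)<(\alpha+1)\rho\le(\alpha+1)\lambda(p),
\]
and $(s,p)$ is an edge.

For $G_2$, the edge $(s,p)$ added for the pair $(s,t)$ at its level $i$ satisfies $\sfd(p,t)\le r_i<\rho$.
\end{proof}

\subsection{Constant Bicriteria Approximation.}

\begin{lemma}\label{lem:const}
If $H$ is $(2\alpha+3)$-navigable, then $\deg_{G_1}(s)\le\deg_H(s)$ for every $s\in P$.
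\end{lemma}

\begin{proof}
Assign to each out-neighbor $p$ of $s$ in $G_1$ an out-neighbor $x$ of $s$ in $H$ with $(2\alpha+3)\,\sfd(x,p)<\sfd(s,p)$. Suppose that distinct $p$ and $p'$ receive the same $x$, with $p'$ later in the order. Then $\sfd(s,p')<(\alpha+1)\lambda(p')\le(\alpha+1)\,\sfd(p,p')$. The triangle inequality, first through $x$ and then through $p'$, gives
\[
(2\alpha+3)\,\sfd(p,p')<\sfd(s,p)+\sfd(s,p')\le\sfd(p,p')+2\,\sfd(s,p')<(2\alpha+3)\,\sfd(p,p'),
\]
a contradiction. So the assignment is injective.
\end{proof}

\subsection{Logarithmic Bicriteria Approximation.}

\begin{lemma}\label{lem:sub}
If some $m$ of the greedy clusters of radius $r$ lie in the union of $k$ balls $B(x,r)$ with $x\in P$, then $m\le k(1+\ln n)$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$, and hence $k\ge1$. List these clusters as $C_1,\dots,C_m$ in order of creation, and let $W_j=C_j\cup\dots\cup C_m$. When $C_j$ was chosen, all of $W_j$ was still in $U$, and one of the $k$ balls contained at least $|W_j|/k$ of its points. So $|C_j|\ge|W_j|/k$ by the greedy rule. It follows that
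\[
1\le|W_m|\le n\,e^{-(m-1)/k},
\]
because $|W_{j+1}|\le(1-1/k)|W_j|$ for $j<m$. Therefore $m\le1+k\ln n\le k(1+\ln n)$.
\end{proof}

\begin{lemma}\label{lem:log}
If $\alpha\ge3$ and $H$ is $(\alpha+4)$-navigable, then $\deg_{G_2}(s)\le6(1+\ln n)\deg_H(s)$ for every $s\in P$.
\end{lemma}

\begin{proof}
Let $v$ belong to a cluster that $s$ uses at level $i$. This cluster has diameter at most $2r_i$ and contains a point $t$ with $\alpha r_i<\sfd(s,t)\le(\alpha+2)r_i$, so
\[
(\alpha-2)r_i<\sfd(s,v)\le(\alpha+4)r_i.
\]
In particular $v\ne s$, so $s$ has an out-neighbor $x$ in $H$ with $\sfd(x,v)<\sfd(s,v)/(\alpha+4)\le r_i$. By the triangle inequality,
\begin{equation}\label{eq:window}
\frac{\alpha+3}{\alpha+4}\,(\alpha-2)\,r_i<\sfd(s,x)<(\alpha+5)\,r_i.
\end{equation}
Let $X_i$ be the set of out-neighbors of $s$ in $H$ that satisfy \eqref{eq:window}. We have shown that the balls $B(x,r_i)$, $x\in X_i$, cover all clusters that $s$ uses at level $i$. By Lemma~\ref{lem:sub}, there are at most $(1+\ln n)|X_i|$ such clusters.

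The ratio of the upper bound in \eqref{eq:window} to the lower bound is
\[
\frac{\alpha+5}{\alpha+3}\cdot\frac{\alpha+4}{\alpha+2}\cdot\frac{\alpha+2}{\alpha}\cdot\frac{\alpha}{\alpha-2}\le q\cdot q\cdot q\cdot q^3=q^6,
\]
where $\alpha\ge3$ gives $\alpha/(\alpha-2)\le1+6/\alpha\le q^3$. Since $r_{i+1}=qr_i$ and \eqref{eq:window} is strict, each $x$ lies in at most six of the sets $X_i$. Every out-neighbor of $s$ in $G_2$ is the center of a cluster that $s$ uses, so
\[
\deg_{G_2}(s)\le(1+\ln n)\sum_{i=0}^L|X_i|\le6(1+\ln n)\deg_H(s).\qedhere
\]
\end{proof}

\subsection{Combining the Two Constructions.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build $G_1$ with parameter $\alpha$ and $G_2$ with parameter $\max\{\alpha,3\}$. A $\beta$-navigable graph is also navigable for every smaller parameter, so both graphs are $\alpha$-navigable by Lemma~\ref{lem:nav}. Let $G$ give each source the smaller of its two out-neighborhoods. Navigability is a separate condition on each source, so $G$ is $\alpha$-navigable. Lemmas~\ref{lem:const} and~\ref{lem:log} give (a) and (b), and $G_1$ alone satisfies (a). The running times are those of Section~\ref{sec:time}.

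Finally, $2\alpha+3\le2\alpha+8+4/\alpha$, and $\max\{\alpha,3\}+4\le\alpha+5+2/\alpha$ because $\alpha+2/\alpha\ge2$. Thus (a) and (b) apply to the competing graphs in (A) and (B), respectively. Summing over $s$ proves (A) and (B).
\end{proof}

\section*{Disclosure of AI Use.}
The proofs and the text of this note were produced by an AI system.

\end{document}
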